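\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\aw}{\operatorname{aw}}
\newcommand{\rb}{\operatorname{rb}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\eps}{\varepsilon}

\title{Rainbow numbers of linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{rainbow number} $\rb([n],E)$ is the least number of colors that forces a rainbow solution to the equation $E$ in $[n]$. Berikkyzy, Schulte, and Young determined it for $x+y=2z$, where it is $\log_3 n+O(1)$, and Fallon et al.\ asked about general linear equations. In this paper, we show that for every linear equation in at least three variables the rainbow number is bounded, logarithmic, or linear in $n$, according to a simple condition on the coefficients. In the logarithmic case we prove that
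\[
\rb([n],E)=\nu\log_p n+O(1)
\]
for an explicit prime $p$ and an explicit $\nu\in\{1,2\}$, and for homogeneous equations we give an exact recurrence for all large $n$. Both follow from a structure theorem for rainbow-free colorings with many colors.
\end{abstract}

\noindent{\bf Keywords.} rainbow number; anti-van der Waerden number; linear equation; Gallai coloring.

\section{Introduction}

Let $[n]=\{1,\ldots,n\}$, let $k\ge 3$, and let $E$ be the equation
\[
a_1x_1+a_2x_2+\cdots+a_kx_k=b,
\]
where $b$ is an integer and $a_1,\ldots,a_k$ are nonzero integers. We assume $\gcd(a_1,\ldots,a_k)=1$, which can be arranged whenever $E$ has an integer solution. Throughout,
\[
s=a_1+\cdots+a_k\qquad\text{and}\qquad A=|a_1a_2\cdots a_k|.
\]

Under a coloring $c$, a solution is \emph{rainbow} if $c(x_1),\ldots,c(x_k)$ are all different, and $c$ is \emph{rainbow-free} if no solution is rainbow. The \emph{rainbow number} $\rb([n],E)$ is one more than the largest number of colors in a rainbow-free coloring of $[n]$. Merging colors creates no rainbow solution, so this is also the least $r$ such that no coloring with exactly $r$ colors is rainbow-free. The corresponding number for $k$-term arithmetic progressions is the \emph{anti-van der Waerden number} $\aw([n],k)$. In particular, $\aw([n],3)$ is the rainbow number of $x+y=2z$.

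Jungi\'c et al.\ \cite{J} and Axenovich and Fon-Der-Flaass \cite{AF} found rainbow $3$-term progressions in colorings with large color classes. Butler et al.\ \cite{But} dropped the condition on the classes, proved that $\aw([n],3)=\Theta(\log n)$, and conjectured that $\aw([n],3)=\log_3n+O(1)$. Berikkyzy, Schulte, and Young \cite{BSY} proved the conjecture by finding the exact value.

Other equations have been treated one family at a time. Budden \cite{Bud} and Fallon et al.\ \cite{F} showed that the rainbow number of $x+y=z$ is $\lfloor\log_2n\rfloor+2$. For $x_1+\cdots+x_{k-1}=x_k$ with $k\ge4$ it is linear in $n$ \cite{F,BL}, and Moun and Budden \cite{MB} recently added a constant term to these equations. In cyclic groups there are results for equations in three variables \cite{HM,Bev,Ans} and for the Sidon equation \cite{BK}. Fallon et al.\ pointed out the contrast between logarithmic and linear growth, and proposed the general case.

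\begin{problem}\cite{F}
Determine $\rb([n],E)$ for a general linear equation $E$.
\end{problem}

In this paper, we find the order of growth for every $E$, with the leading term whenever the growth is logarithmic. We say that $E$ has
\begin{itemize}
\item \emph{type I} if $s=0$ and $b=0$;
\item \emph{type II} if there is an $i$ with $s=a_i$ and $a_i\mid b$;
\item \emph{type III} if $s=0$, $b\ne0$, and there is an $i$ with $a_i\mid b$;
\item \emph{type IV} otherwise.
\end{itemize}

For $d$ coprime to $A$, let $\Gamma_d$ be the subgroup of $\z_d^\times$ generated by the ratios $-a_i/a_j$ with $i\ne j$. It contains $-1=(-a_1/a_2)(-a_2/a_3)(-a_3/a_1)$. For a prime $q\nmid A$, put
\[
\nu(q)=\begin{cases}1,&\text{if }\Gamma_q=\z_q^\times,\\ 2,&\text{otherwise.}\end{cases}
\]
The numbers $\nu(q)/\log q$ are distinct and tend to $0$. Let $p=p(E)$ be the prime at which they are largest.

\begin{theorem}\label{main}
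For every $E$,
\[
\rb([n],E)=\begin{cases}
\nu(p)\log_pn+O(1),&\text{if $E$ has type I or II,}\\
O(1),&\text{if $E$ has type III,}\\
\Theta(n),&\text{if $E$ has type IV.}
\end{cases}
\]
Moreover, for all sufficiently large $n$,
\[
\rb([n],E)=\nu(p)+\begin{cases}
\max\{\rb([\lfloor n/p\rfloor],E),\ \rb([\lceil n/p\rceil],E)\},&\text{if $E$ has type I,}\\
\rb([\lfloor n/p\rfloor],E),&\text{if $E$ has type II and $b=0$.}
\end{cases}
\]
\end{theorem}

Here and below, implied constants depend on $E$. Table \ref{tab} lists some examples. For a homogeneous equation with logarithmic growth, the recurrence determines every rainbow number from finitely many initial values. We do not estimate how many are needed, and we do not determine the constants for types III and IV.

\begin{table}[htp]
\centering
\begin{tabular}{l|c|l}
$E$ & type & $\rb([n],E)$\\\hline
$x+y=2z$ & I & $\log_3n+O(1)$\\
$x+2y=3z$ & I & $\log_5n+O(1)$\\
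$x+3y=4z$ & I & $2\log_{13}n+O(1)$\\
$x+y+z=3t$ & I & $\log_2n+O(1)$\\
$x+2y=z$ & II & $\log_3n+O(1)$\\
$x+y=2z+1$ & III & $O(1)$\\
$x+y=3z$ & IV & $\Theta(n)$\\
$2x+3y=5z+1$ & IV & $\Theta(n)$
\end{tabular}
\caption{\label{tab}Some cases of Theorem \ref{main}.}
\end{table}

The upper bound in \cite{BSY} works by finding, apart from one exceptional family of colorings, a residue class modulo $3$ that misses at most one color. Our second result gives a reduction of this kind for every equation of type I or II.

Let $d>1$ be coprime to $A$, and let $\xi$ be an integer with $s\xi=b$. Thus $\xi$ is arbitrary in type I, and $\xi=b/s$ in type II. A coloring $c$ is \emph{reducible at $(d,\xi)$} if there is a $\Gamma_d$-invariant coloring $\chi$ of $\z_d\setminus\{0\}$, with at most two colors, such that $c(x)=\chi(x-\xi)$ whenever $x\not\equiv\xi\pmod d$.

\begin{theorem}\label{structure}
Let $E$ have type I or II. There is an $r_0=r_0(E)$ such that a coloring of $[n]$ with at least $r_0$ colors is rainbow-free if and only if it is reducible at some $(d,\xi)$ and its restriction to $[n]\cap(\xi+d\z)$ is rainbow-free.
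\end{theorem}

The colorings themselves are of a familiar kind. Nested residue classes and multiplicative subgroups are used in \cite{J,But,HM}, and Montejano and Serra \cite{MS} gave a related description of the $3$-colorings of abelian groups of odd order with no rainbow $3$-term progression. The new point is that no other colorings with many colors exist. To prove this we fix all but three variables at points of rare colors, which leaves the equation $x+y=z$ with a few points uncolored. A counting argument and a theorem of Gallai then give a periodic structure on one progression, and we extend that structure to all of $[n]$.

Section \ref{sec:lem} develops these steps as lemmas. Theorems \ref{structure} and \ref{main} are proved in Sections \ref{sec:str} and \ref{sec:main}.

\section{Lemmas}\label{sec:lem}

The only outside result that we need is the following theorem of Gallai; see also \cite{GS}.

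\begin{theorem}\cite{G}\label{gallai}
If the edges of a complete graph on at least two vertices are colored with no rainbow triangle, then the vertices can be partitioned into at least two nonempty parts so that at most two colors appear on edges joining different parts. In particular, at most two colors form connected spanning subgraphs.
\end{theorem}

We begin with two standard facts about graphs defined by differences.

\begin{lemma}\label{graph}
Let $T$ be a nonempty set of integers in $[1,K/2]$ with greatest common divisor $q$. Join two points of $q\z\cap[0,K]$ if they differ by an element of $T$. This graph is connected. If some vertex is at distance $\ell$ from $0$, then at least $\ell|T|/3$ vertices are within distance $\ell$ of $0$.
\end{lemma}

\begin{proof}
Write a vertex $v$ as a sum of steps from $\pm T$. Starting at $0$, take an unused positive step when the position is at most $K/2$, and an unused negative step otherwise. When this becomes impossible, the remaining steps have one sign and lead monotonically to $v$. The walk stays in $[0,K]$, so the graph is connected.

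Every degree is at least $|T|$. If $v_0=0,v_1,\ldots,v_\ell$ is a shortest path, then the closed neighborhoods of the vertices $v_{3i}$ with $3i<\ell$ are disjoint and lie within distance $\ell$ of $0$.
\end{proof}

A coloring, or partial coloring, of a set of integers or residues is \emph{Schur-free} if no $x$, $y$, $x+y$ receive three different colors. The next lemma is a cyclic form of Theorem \ref{gallai}. Related results appear in \cite{Bev,GN}.

\begin{lemma}\label{cyclic}
Let $\psi$ be a Schur-free coloring of $\z_q$, and let $H_\alpha$ be the subgroup generated by the class of the color $\alpha$.
\begin{enumerate}[(a)]
\item $\psi$ is constant on each coset of $H_\alpha$ other than $H_\alpha$.
\item The subgroups $H_\alpha$ form a chain.
\item No three colors generate the same subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\notin H_\alpha$ and $\psi(t)=\alpha$, then neither $x$ nor $x+t$ has color $\alpha$, so $\psi(x+t)=\psi(x)$. This gives (a).

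If $H_\alpha$ and $H_\beta$ are incomparable, take $x\notin H_\beta$ of color $\alpha$ and $y\notin H_\alpha$ of color $\beta$. By (a), $x+y$ has both colors. This gives (b).

For (c), let $d\mid q$, and color each pair $x<y$ in $d\z\cap[0,4q]$ with $\psi(y-x)$. There is no rainbow triangle. If $H_\alpha=d\z_q$, then the integers of color $\alpha$ in $[1,2q]$ have greatest common divisor $d$. By Lemma \ref{graph}, the color $\alpha$ forms a connected spanning subgraph. Now apply Theorem \ref{gallai}.
\end{proof}

A \emph{tower} of length $L$ consists of integers $1<d_1<\cdots<d_L$, each dividing the next, distinct colors $\alpha_1,\ldots,\alpha_{L-1}$, and a coloring $\chi$ of $\z\setminus d_L\z$, possibly using further colors, such that:
\begin{enumerate}[(T1)]
\item $\chi(x)=\chi(y)$ whenever $x\equiv y\not\equiv0\pmod{d_j}$ for some $j$;
\item for $j<L$, the color $\alpha_j$ is used only on multiples of $d_j$, and the integers of color $\alpha_j$ outside $d_{j+1}\z$ have greatest common divisor $d_j$;
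\item $\chi$ is Schur-free.
\end{enumerate}
A partial coloring $f$ \emph{follows} the tower on $[\delta N,N/4]$ if $N\ge Ld_L$ and $f(w)=\chi(w)$ for all but at most $N/(Ld_L)$ integers $w\in[\delta N,N/4]\setminus d_L\z$. The integers where this fails are called \emph{exceptional}. Keeping only some consecutive terms of $d_1,\ldots,d_L$, and restricting $\chi$, gives a shorter tower that $f$ also follows.

The following lemma is the main step of the proof. The number $R$ of uncolored points in it need not be bounded.

\begin{lemma}\label{schur}
For every $0<\kappa\le1$ and every $L$ there are $G$ and $M$ with the following property. Let $0<\delta\le1/100$ and $R\ge1$, and let $W=[N_0,N]$ be an interval of integers with $|N_0|\le\delta N$. Let $f$ be a Schur-free partial coloring of $W$ with at most $R$ uncolored points. Suppose that there are numbers $m_1,\ldots,m_M$, with $m_1\ge GR$ and $m_{j+1}\ge Gm_j$, such that each color $j\in[M]$ is used at most $m_j$ times in all and at least $\kappa m_j$ times in $[-\delta N,\delta N]$. Then $f$ follows a tower of length $L$ on $[\delta N,N/4]$.
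\end{lemma}

\begin{proof}
We take $G$ large in terms of $\kappa$, and $M$ large in terms of $\kappa$ and $L$. When comparing values of $f$, we count being uncolored as one more value.

\medskip
\textit{Step 1: An approximate period.} Let $T=\{|t|:f(t)=1,\ 0<|t|\le\delta N\}$, so that $\kappa m_1/3\le|T|\le m_1$. For $t\in T$, a \emph{$t$-break} is a pair $\{x,x+t\}\subseteq W$ with $f(x)\ne f(x+t)$. Since $f$ is Schur-free, each $t$-break contains a point that is uncolored or has color $1$. Hence there are at most $4m_1$ of them.

Put $M_1=\lceil2880/\kappa^2\rceil$. A break involves at most two colors. So some color $D\in\{2,\ldots,M_1+1\}$ is involved in at most $8m_1/M_1$ of the $t$-breaks, on average over $t\in T$. Let $T'$ be the set of $t\in T$ for which this number is at most $16m_1/M_1$. Then
\[
|T'|\ge|T|/2\ge\kappa m_1/6\qquad\text{and}\qquad16m_1/M_1\le\kappa|T'|/30.
\]
Let $q=\gcd(T')$ and $\lambda=N/q$. Since $T'\subseteq q\z\cap[1,N/100]$, we have $\lambda\ge100|T'|\ge1000R$.

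Consider the graph of Lemma \ref{graph} on $V=q\z\cap[0,N/2]$ with differences $T'$, and note that $\lambda/2\le|V|\le\lambda$. Let $v\in V$ be within distance $\ell$ of $0$. Translating a path from $0$ to $v$ by $x$ shows that, among the $x\in W$ with $x\le N/2$,
\begin{equation}\label{path}
\begin{gathered}
\text{at most $4\ell m_1$ have $f(x)\ne f(x+v)$, and}\\
\text{at most $\ell\kappa|T'|/30$ have $f(x)=D\ne f(x+v)$.}
\end{gathered}
\end{equation}

Take $\ell=\lfloor15m_D/|T'|\rfloor$. Let $B$ be the set of vertices within distance $\ell$ of $0$, and let $U$ be the set of points of color $D$ in $[-\delta N,\delta N]$. By \eqref{path}, for each $v\in B$ at least half of $U+v$ has color $D$. Counting the pairs $(x,x+v)$ gives $|B||U|/2\le|U|m_D$. Thus $|B|\le2m_D<\ell|T'|/3$, and Lemma \ref{graph} forces $B=V$. Therefore
\begin{equation}\label{lambda}
\lambda\le4m_{M_1+1}.
\end{equation}
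By Lemma \ref{graph} again, every vertex is within distance $3|V|/|T'|\le18\lambda/(\kappa m_1)$ of $0$. So for each $v\in V$, at most $72\lambda/\kappa$ points $x\le N/2$ of $W$ have $f(x)\ne f(x+v)$.

\medskip
\textit{Step 2: A coloring of the residues.} Let $J=[N_0,N/8]$ and $J'=[N_0,N/4]$. Each residue class $\rho\in\z_q$ has at least $\lambda/10$ points in $J$. Let $\chi(\rho)$ be a most frequent color on them. Call $x\in J'$ \emph{wrong} if $f(x)\ne\chi(x)$.

By Step 1, $J'$ contains at most $72\lambda^2/\kappa$ pairs of congruent points on which $f$ differs. A colored wrong point differs from at least half of the points of its class in $J$, so it lies in at least $\lambda/20$ such pairs. Hence there are at most $C\lambda$ wrong points, where $C=3000/\kappa$. By \eqref{lambda}, $\kappa m_j>C\lambda$ for $M_1+2\le j\le M$, so $\chi$ uses all these colors $j$.

Let $P$ be the set of residues with more than $\lambda/100$ wrong points in $J'$, and let $P_0\subseteq P$ be the set of those with more than $\lambda/100$ wrong points in $J$. Then $|P|\le100C$. If $\rho,\tau,\rho+\tau\notin P_0$, we can choose $x\equiv\rho$ and then $y\equiv\tau$ in $[N/100,N/20]$ so that none of $x$, $y$, $x+y$ is wrong. Thus
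\begin{equation}\label{almost}
\text{$\chi$ is Schur-free on $\z_q\setminus P_0$.}
\end{equation}

\textit{Step 3: Removing $P_0$.} Since $\lambda/100>R$, each $\rho\in P_0$ contains two colored points $x_\rho,x'_\rho\in J$ of different colors. Choose also a colored point $z\in q\z\cap[N/10,N/8]$. Let $Y$ consist of the colors $f(z)$ and $\chi(0)$, the colors $f(x_\rho)$ and $f(x'_\rho)$ for $\rho\in P_0$, and the colors $\chi(\tau)$ for $\tau\in P\cup(P-P_0)$. Its size is bounded in terms of $\kappa$.

Suppose $\chi(\tau)=\alpha\notin Y$ and $\rho\in P_0$. Then $\tau,\tau+\rho\notin P$. So there is $y\equiv\tau$ in $[N/50,N/10]$ such that neither $y$ nor $y+x_\rho$ is wrong; both points lie in $J'$. It follows that $\chi(\tau+\rho)\in\{\alpha,f(x_\rho)\}$. The same holds with $x'_\rho$, and therefore $\chi(\tau+\rho)=\alpha$. Thus, if $H$ is the subgroup generated by $P_0$, the class of each color outside $Y$ is a union of cosets of $H$ other than $H$.

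Let $\psi$ be obtained from $\chi$ by merging the colors in $Y$. It is constant on the cosets of $H$, and we claim that it is Schur-free. Consider $\rho$, $\tau$, $\rho+\tau$. If none is in $H$, use \eqref{almost}. If $\rho$ or $\tau$ is in $H$, the other two have the same color. In the remaining case we may assume $\tau=-\rho\notin H$. Choose $y\equiv\rho$ in $[N/100,N/20]$ such that neither $y$ nor $z-y$ is wrong. Then $\chi(\rho)$, $\chi(-\rho)$, $f(z)$ are not all different. Since $f(z),\chi(0)\in Y$, the claim follows.

\medskip
\textit{Step 4: The tower.} Put $L'=L+\lceil\log_2(CL)\rceil$. If $M$ is large, Lemma \ref{cyclic}(b) and (c) give colors $\alpha_1,\ldots,\alpha_{L'}\notin Y$ that generate subgroups $d_j\z_q$, where $1<d_1<\cdots<d_{L'}$ are divisors of $q$, each dividing the next.

These subgroups contain $H$, and the classes of the $\alpha_j$ avoid $H$. Hence, by \eqref{almost}, the proof of Lemma \ref{cyclic}(a) applies to the unmerged coloring $\chi$ and gives (T1). Property (T3) also follows from \eqref{almost}. The integers of color $\alpha_j$ outside $d_{j+1}\z$ form a nonempty union of classes modulo $d_{j+1}$. The group that they generate therefore contains $d_{j+1}\z$, and so contains every integer of color $\alpha_j$. This gives (T2). Finally, $d_L\le q/(CL)$, so $1\le C\lambda\le N/(Ld_L)$.
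\end{proof}

For the rest of this section, $E$ has type I, II, or III. We index the variables so that $a_k\mid b$ and $s\in\{0,a_k\}$. Then $E$ reads
\begin{equation}\label{solve}
x_k=\beta+\sum_{l<k}\mu_lx_l,\qquad\text{where }\beta=\frac b{a_k},\quad\mu_l=-\frac{a_l}{a_k},
\end{equation}
and $\sigma=\sum_{l<k}\mu_l$ is $1$ if $s=0$ and $0$ in type II. Both signs occur among the $a_i$.

We allow the following \emph{changes of variable}. If $s=0$, we may translate the domain, which preserves $E$, and reflect it, which only changes the sign of $b$. In type II we may translate by $-\beta$, which replaces $b$ by $0$.

\begin{lemma}\label{rare}
For every $0<\eps<1/100$ there is $\kappa>0$ such that the following holds for all $G$ and $M$. Let $c$ be a rainbow-free coloring of $[n]$ with sufficiently many colors. After a change of variable, the domain is an interval $X$ that contains the integers of $[\eps n,n/3]$, and $b=0$ unless $E$ has type III. Moreover, there are colors $1,\ldots,M$ whose class sizes satisfy $m_{j+1}\ge Gm_j$, such that color $j$ is used at least $\kappa m_j$ times in each of the sets
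\[
Z_i=\{x\in X:|x|\le\eps n,\ x\equiv e_i\ (\mathrm{mod}\ A^3)\},
\]
where $(e_1,\ldots,e_k)$ is the solution $(0,\ldots,0,b/a_k)$.
\end{lemma}

\begin{proof}
Since there are many colors, $n$ is large. Put $Q=A^4(|\beta|+1)$. Partition $[n]$ into $K$ \emph{cells}, where $K$ depends only on $E$ and $\eps$, so that each cell lies in one class modulo $Q$ and has diameter at most $\eps n/(2kA)$.

We claim that any $k-1$ distinct points of a cell can be ordered so that \eqref{solve} gives $x_k\in[n]$. If $s=0$, we may assume by reflection that the cell meets $[1,(n+1)/2]$. Order the points so that those with $\mu_l>0$ are the largest, and let $\theta$ be the least of those. Then
\[
x_k=\beta+\sigma\theta+\sum_{l<k}\mu_l(x_l-\theta).
\]
The terms of the sum are nonnegative multiples of $Q/A$, they are not all zero, and their total is at most $\eps n/2$. This proves the claim. The same identity, with any point $\eta$ of the cell in place of $\theta$, gives
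\begin{equation}\label{output}
x_k\equiv\beta+\sigma\eta\pmod{A^3}\qquad\text{and}\qquad|x_k-\beta-\sigma\eta|\le\eps n/2.
\end{equation}

Next fix $m$ and a cell. Let $V$ be the set of points of the cell whose color classes have size in $[m,2m)$. If $|V|\ge4km$, then $V$ has at least $(|V|/2)^{k-1}/(k-1)!$ subsets of $k-1$ differently colored points. Each gives a solution with $x_1,\ldots,x_{k-1}\in V$ and $c(x_k)=c(x_l)$ for some $l<k$. There are at most $2km|V|^{k-2}$ such solutions: choose $l$, then $x_l$ and $k-3$ more of the first $k-1$ variables, and then $x_k$. Hence $|V|=O(m)$. It follows that only $O(K)$ color classes have size in $[m,2m)$.

Let $\kappa=1/(2K(k-1)!)$. We may assume $G\ge2/\kappa$. With enough colors, we can find $K(M+k)$ classes, each at least $G$ times as large as the one before. Among them, $M+k-2$ have at least a fraction $1/K$ of their points in the same cell. Fix a point of this cell from each of the $k-2$ smallest of these classes, and name the other colors $1,\ldots,M$.

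Apply the claim to the fixed points together with a point $x$ of color $j$ in the cell. For a given ordering, $x_k$ determines $x$, so we obtain at least $2\kappa m_j$ values of $x_k$. Each has color $j$ or the color of a fixed point, and at most $2m_1/G\le\kappa m_j$ are of the second kind. Thus at least $\kappa m_j$ points of color $j$ satisfy \eqref{output}.

If $s=0$, reflect if necessary so that $\eta\le(n+1)/2$, and translate $\eta$ to $0$. The points in the cell then serve for $Z_1,\ldots,Z_{k-1}$, and those satisfying \eqref{output} serve for $Z_k$. In type II, translate by $-\beta$. The points satisfying \eqref{output} then serve for every $Z_i$.
\end{proof}

We now pass from $E$ to the equation $x+y=z$. From here on, $N=\lfloor n/(4A)\rfloor$.

\begin{lemma}\label{reduce}
Let $0<\delta\le1/100$ and $L$ be given, and let $c$ be a rainbow-free coloring of $[n]$ with sufficiently many colors. After the change of variable in Lemma \ref{rare}, there are a positive divisor $h$ of $A$ and an integer $u$ with $|u|\le\delta N$, such that $g(w)=c(u+hw)$ is defined on $[\delta N,N/4]$ and follows a tower of length $L$ there. In types I and II, $A^2\mid u$.
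\end{lemma}

\begin{proof}
Apply Lemma \ref{rare} with $\eps=\delta/(20kA^2)$ and with $G$ and $M$ large. For this proof only, reindex the variables, and the $e_i$ and $Z_i$ with them, so that $a_1$ and $a_2$ have the same sign and $a_3$ has the other sign. For $i\ne3$ choose points $u_i\in Z_i$ that carry the colors $1,\ldots,k-1$. Define $u_3$ so that $(u_1,\ldots,u_k)$ solves $E$; it need not lie in $X$. For every $i$ we have $u_i\equiv e_i\pmod{A^2}$ and $|u_i|\le kA\eps n$. Put
\[
x_i(w)=u_i+\frac A{|a_i|}w\qquad(i=1,2,3).
\]
For all $w$ and $w'$, the tuple
\begin{equation}\label{family}
\bigl(x_1(w),\ x_2(w'),\ x_3(w+w'),\ u_4,\ldots,u_k\bigr)
\end{equation}
solves $E$.

Let $x_*$ be the least point of $X\cap[-\eps n,\eps n]$, and let $N_0$ be the least integer with $x_i(N_0)\ge x_*$ for $i=1,2,3$. Then $|N_0|\le2kA\eps n\le\delta N$. For $w\in W=[N_0,N]$, all three points $x_i(w)$ lie in $[x_*,n/3]$, and hence in $X$.

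Leave $w\in W$ uncolored if some $x_i(w)$ has one of the colors $1,\ldots,k-1$. This happens at most $R=6m_{k-1}$ times. For any other $w$, use \eqref{family} with the arguments $(w,0)$ and $(0,w)$. In each case the $k-2$ fixed points have different colors from $1,\ldots,k-1$, so
\[
c(x_1(w))=c(x_3(w))=c(x_2(w)).
\]
Let $f(w)$ be this color. By \eqref{family}, $f$ is Schur-free.

Some $i\le3$ has $x_i(N_0-1)<x_*$. Every point of $Z_i$ is then equal to $x_i(w)$ for some $w\in W$ with $|w|\le\delta N$. So for $k\le j\le M$, the coloring $f$ uses color $j$ at most $m_j$ times, and at least $\kappa m_j-R\ge\kappa m_j/2$ times in $[-\delta N,\delta N]$. Apply Lemma \ref{schur}, and take $u=u_i$ and $h=A/|a_i|$.
\end{proof}

The next lemma shows how the coefficients restrict the tower.

\begin{lemma}\label{coprime}
Suppose $E$ has type I or II, and $\delta$ is sufficiently small in terms of $E$. Then the tower in Lemma \ref{reduce} can be chosen so that $d_L$ is coprime to $A$, $d_L\mid su$, and $\chi$ is $\Gamma_{d_L}$-invariant.
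\end{lemma}

\begin{proof}
We may start from a tower as long as we please. The numbers $\gcd(d_j,A)$ are nondecreasing and at most $A$. So we may pass to a tower, still as long as we please, in which they are all equal. We write $L$ for its length. The color $\alpha_j$ fills a class modulo $d_{j+1}$ inside $d_j\z$, and $\gcd(d_{j+1},A)\mid d_j$. Hence this class contains multiples of $A$.

The coloring $g$ is rainbow-free for the equation $\sum a_mw_m=b_1$, where $b_1=-su/h$ is a multiple of $A$. Fix positive integers $v_1,\ldots,v_k$ with $\sum a_mv_m=0$. We claim that for $j\le L-k+1$ and $i\ne l$,
\begin{equation}\label{dilate}
d_j\mid b_1,\qquad\text{and}\qquad\chi(a_lz)=\chi(-a_iz)\ \text{ whenever }a_lz,\,a_iz\notin d_j\z.
\end{equation}

We may assume $0\le z<d_L$. Put $y_m=Nv_m/(8\max_tv_t)$. For $m\ne i$, choose multiples $w_m$ of $A$, within $Ad_L$ of $y_m$, whose colors under $\chi$ are $\alpha_j,\ldots,\alpha_{j+k-2}$. The equation determines an integer $w_i=y_i+O(d_L+\delta N)$. Let $w'$ be the solution obtained from $w$ by adding $a_lz$ to $w_i$ and $-a_iz$ to $w_l$.

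Now add $td_Lv$ to both solutions. Each of their $2k$ coordinates is exceptional for at most $N/(Ld_L)$ values of $t$, so some integer $t$ with $0\le t\le2kN/(Ld_L)$ makes none of them exceptional. The coordinates are within $O(N/L+\delta N)$ of the $y_m$, so they lie in $[\delta N,N/4]$.

Since $w$ is not rainbow, $g(w_i)$ is one of $\alpha_j,\ldots,\alpha_{j+k-2}$. Thus $w_i\in d_j\z$, and so $d_j\mid b_1$. If $a_lz,a_iz\notin d_j\z$, then (T1) gives $g(w'_i)=\chi(a_lz)$ and $g(w'_l)=\chi(-a_iz)$. By (T2), neither is among the $k-2$ different colors on the other coordinates of $w'$. So they are equal, which proves \eqref{dilate}.

Suppose a prime $\pi$ divides both $A$ and $d_1$, and let $\pi^e$ be its exact power in $d_1$. Choose $i$ and $l$ with $\pi\mid a_i$ and $\pi\nmid a_l$. By (T2) there is $x\notin d_2\z$ with $\chi(x)=\alpha_1$ and $\pi^{e+1}\nmid x$. Since $\gcd(a_i,d_2)\mid d_1$, the congruence
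\[
-a_iz\equiv x\pmod{d_2}
\]
is solvable, and its solutions form a class modulo $d_2/\gcd(a_i,d_2)$. If $\pi^e$ divided every solution, then $\pi^{e+1}$ would divide $d_2$ and $a_iz$, and hence $x$. So some solution has $\pi^e\nmid z$, and then $a_lz\notin d_1\z$. But \eqref{dilate} with $j=2$ gives $\chi(a_lz)=\alpha_1$, contrary to (T2).

Thus every $d_j$ is coprime to $A$. Cutting the tower off at $j=L-k+1$ and using \eqref{dilate} completes the proof.
\end{proof}

Our last lemma enlarges the region on which a coloring is known. Let $b=0$, and let $c$ be a rainbow-free coloring of an interval $X$. Let $\psi$ be the coloring of a tower of length $L$, where $N\ge Ld_L$, $d_L$ is coprime to $A$, and $\psi$ is $\Gamma_{d_L}$-invariant. For a real interval $I\subseteq[\min X,\max X]$ and a divisor $Q$ of $A^2$, call $(I,Q)$ \emph{$j$-good} if $c=\psi$ at all but at most $N/(Ld_L)$ points of $(I\cap Q\z)\setminus d_j\z$. A $j$-good pair is also $j'$-good for $j'<j$. Let $\gamma_i=\gcd(a_l:l\ne i)$.

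\begin{lemma}\label{extend}
Let $\tau>0$, let $L$ be sufficiently large in terms of $\tau$ and $E$, and let $(I,Q)$ be $(j+2k)$-good. Let $x\in X\setminus d_j\z$, and let $i$ be an index with $Q\gamma_i\mid a_ix$. Suppose there are real numbers $y_l$, for $l\ne i$, such that
\[
a_ix+\sum_{l\ne i}a_ly_l=0\qquad\text{and}\qquad[y_l-\tau N,\,y_l+\tau N]\subseteq I.
\]
Then $c(x)=\psi(x)$.
\end{lemma}

\begin{proof}
Put $d=d_{j+2k}$, fix an index $m\ne i$, and let $F$ be a set of $k-2$ colors among $\alpha_j,\ldots,\alpha_{j+2k-1}$. Since $Q\gamma_i\mid a_ix$, there is a solution with $x_i=x$ and all other coordinates in $Q\z$. For $l\ne i,m$, let $z^{(l)}$ be the vector with $Qa_m$ in position $l$, $-Qa_l$ in position $m$, and zeros elsewhere. These vectors span the real solutions whose $i$th coordinate is $0$.

We adjust the solution three times. First, since $Qa_m$ is coprime to $d$, we add multiples of the $z^{(l)}$ so that the $x_l$ with $l\ne i,m$ lie outside $d\z$ and carry the colors of $F$ under $\psi$. They are then multiples of $d_j$, so $a_mx_m\equiv-a_ix\pmod{d_j}$. Hence $x_m\notin d_j\z$ and $\psi(x_m)=\psi(x)\notin F$.

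Second, we add multiples of the $dz^{(l)}$ so that $x_l=y_l+O(d)$ for all $l\ne i$. Third, we fix an integer combination $z$ of the $z^{(l)}$ that vanishes only in position $i$, and add $tdz$. For $0\le t\le kN/(Ld_L)$, the coordinates other than $x_i$ stay within $O(N/L)$ of the $y_l$, and so stay in $I$. For some such $t$, the colorings $c$ and $\psi$ agree on all of them.

These $k-1$ points have different colors, so $c(x)\in F\cup\{\psi(x)\}$. Using two disjoint sets $F$ gives $c(x)=\psi(x)$.
\end{proof}

\section{Proof of Theorem \ref{structure}}\label{sec:str}

First suppose that $c$ is reducible at $(d,\xi)$. A solution satisfies $\sum a_i(x_i-\xi)=0$, so it cannot have exactly one coordinate outside $\xi+d\z$. If it has exactly two, say $x_i$ and $x_j$, then $x_j-\xi\equiv(-a_i/a_j)(x_i-\xi)\pmod d$, and they have the same color. If it has three or more, then two of them have the same color. Thus every rainbow solution lies in $\xi+d\z$, which proves one direction.

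Now let $c$ be rainbow-free. We choose $\delta$ small in terms of $E$, then $L$ large, and then $r_0$ large enough for Lemmas \ref{reduce} and \ref{coprime} to apply. Define $\psi(x)=\chi(h^{-1}x)$, with the inverse taken modulo $d_L$. This is again a $\Gamma_{d_L}$-invariant tower coloring with the same moduli. In type I, translate the domain once more so that $u=0$. In type II, $s=a_k$ is coprime to $d_L$, so $d_L\mid u$. In both cases
\[
([2A\delta N,\,N/8],\ A)\quad\text{is $L$-good.}
\]

We extend this pair by rounds of Lemma \ref{extend}. Each round lowers the index by $2k$. The number of rounds and the margin $\tau$ will depend only on $E$ and $\delta$, so the index stays positive when $L$ is large, and we omit it. Note that $\gamma_i=1$ for every $i$ in type I, and for every $i<k$ in type II, because in these cases $-a_i$ is a sum of other coefficients.

We first remove the congruence condition. Let $v_1,\ldots,v_k$ be positive integers with $\sum a_lv_l=0$, and let $B=\max_{i,l}v_l/v_i$. If $([\theta,\theta'],Q)$ is good, $Q'\mid A^2$, and $Q\gamma_i\mid a_iQ'$, then Lemma \ref{extend} with $y_l=xv_l/v_i$ shows that $([2B\theta,\theta'/(2B)],Q')$ is good. Use the indices $i=k,1,2,\ldots,k-1,1$ in turn. The moduli can be taken to be
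\[
A,\quad|a_1\cdots a_{k-1}|\gamma_k,\quad|a_2\cdots a_{k-1}|\gamma_k,\quad\ldots,\quad\gamma_k,\quad1,
\]
where the last step uses $\gamma_k\mid a_1$. If $\delta$ is small enough, we arrive at a good pair $([\theta,\theta'],1)$ with $\theta\ge\delta N$ and $\theta'\ge8kA^2\theta$.

It remains to lengthen the interval. For an index $i$, write $E$ as $x_i=\sum_{l\ne i}\mu_{il}x_l$, where $1/A\le|\mu_{il}|\le A$.

\medskip
\textit{Case 1.} Suppose $E$ has type I. Choose $i$ so that another coefficient has the same sign as $a_i$. Then $\sum_l\mu_{il}=1$ and some $\mu_{il}$ is negative, so $\sum_l|\mu_{il}|\ge1+2/A$. Let $(I,1)$ be good, where $I$ has radius $\rho$. As the $y_l$ range over the concentric interval of radius $\rho(A+1)/(A+2)$, the sum $\sum_l\mu_{il}y_l$ covers the concentric interval of radius $\rho(1+1/A)$. By Lemma \ref{extend}, the part of this interval in $[\min X,\max X]$ is good. Each round moves each endpoint outward by at least $(\theta'-\theta)/(2A)$, or to the end of $X$. So boundedly many rounds cover $X$.

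\medskip
\textit{Case 2.} Suppose $E$ has type II, so that $\min X=O(1)$. Both signs occur among $a_1,\ldots,a_{k-1}$. Choose $i<k$ so that $a_i$ has the sign of $a_k$. Then both signs occur among the $\mu_{il}$. As the $y_l$ range over $[2\theta,\theta'/2]$, the sum $\sum_l\mu_{il}y_l$ covers $[-t_0,t_0]$, where
\[
t_0=\frac{\theta'}{4A}\le\frac{\theta'}{2A}-2kA\theta.
\]
Hence $([\min X,t_0],1)$ is good.

Next choose $i<k$ so that $a_i$ and $a_k$ have opposite signs. Then $\sigma_i=\sum_l\mu_{il}=1-a_k/a_i$ lies in $[1+1/A,1+A]$. Suppose $([\min X,t],1)$ is good, with $t\ge t_0$. For $x\in X$ with $t\le x\le(1+\frac1{2A})t$, apply Lemma \ref{extend} with every $y_l$ equal to $x/\sigma_i$. This multiplies $t$ by $1+\frac1{2A}$ or reaches $\max X$. Again boundedly many rounds cover $X$.

\medskip
The conclusion of Lemma \ref{extend} has no exceptions, so in both cases $c=\psi$ on all of $X\setminus d_1\z$. Let $d>1$ be the least divisor of $d_1$ such that $\psi$ is constant on each nonzero class modulo $d$. The resulting coloring of $\z_d\setminus\{0\}$ is Schur-free and $\Gamma_d$-invariant. Since $-1\in\Gamma_d$, it stays Schur-free when $0$ is given a new color. If three colors were used on $\z_d\setminus\{0\}$, then by Lemma \ref{cyclic}(c) one of them would generate $d'\z_d$ with $d'\mid d$ and $1<d'<d$. Lemma \ref{cyclic}(a) would then contradict the choice of $d$.

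Undoing the changes of variable, we see that $c$ is reducible at $(d,\xi)$, where $\xi$ is the integer that was moved to $0$. \qed

\section{Proof of Theorem \ref{main}}\label{sec:main}

Let $r(n)=\rb([n],E)-1$ be the largest number of colors in a rainbow-free coloring of $[n]$. There are three cases.

\medskip
\textit{Case 1.} Suppose $E$ has type I or II. For $d=q_1\cdots q_t$, where the $q_j$ are primes not dividing $A$, put $\nu(d)=\nu(q_1)+\cdots+\nu(q_t)$. By the choice of $p$, we have $\nu(d)\le\nu(p)\log_pd$.

We begin with the construction. Let $d\le n$ and $s\xi=b$. If $x\not\equiv\xi\pmod d$, write $x-\xi=q_1\cdots q_{j-1}y$ with $q_j\nmid y$. Let the color of $x$ record $j$ and whether $y\in\Gamma_{q_j}$. This uses $\nu(d)$ colors on $[n]$. By $t$ applications of the first paragraph of Section \ref{sec:str}, every rainbow solution lies in $\xi+d\z$, however that class is colored. Taking $d$ to be a power of $p$ gives
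\begin{equation}\label{lower}
r(n)\ge\nu(p)\lfloor\log_pn\rfloor.
\end{equation}

When $b=0$, let $\Lambda(n,d)$ be the set of possible sizes of $[n]\cap(\xi+d\z)$. It is $\{\lfloor n/d\rfloor,\lceil n/d\rceil\}$ in type I and $\{\lfloor n/d\rfloor\}$ in type II. Placing an extremal coloring with new colors on this class gives
\begin{equation}\label{subst}
r(n)\ge\nu(d)+r(\ell)\qquad\text{for all }\ell\in\Lambda(n,d).
\end{equation}

For the upper bound, take an extremal coloring and apply Theorem \ref{structure}. At most $\nu(d)$ colors are used outside $\xi+d\z$: there are at most two, and there is only one if $d$ is a prime with $\Gamma_d=\z_d^\times$. Numbering the points of the class in increasing order gives a rainbow-free coloring of a shorter interval. The equation is unchanged if $b=0$, and in type II the number $\xi$ is replaced by $\lceil\xi/d\rceil$. So only finitely many equations arise when this step is repeated, and one value $r_0\ge4$ serves for all of them.

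For large $n$, \eqref{lower} gives $r(n)\ge r_0$. Repeat the step until fewer than $r_0$ colors remain, and now let $d$ be the product of the moduli used. We end with a class modulo $d$ that has $r$ colors, where $2\le r<r_0$. In particular $d<n$, and
\begin{equation}\label{upper}
r(n)\le\nu(d)+r\le\nu(p)\log_pn+r_0.
\end{equation}
With \eqref{lower}, this proves the asymptotic formula.

Now let $b=0$. There is a constant $\gamma<\nu(p)/\log p$ such that $\nu(d)\le\gamma\log d$ whenever $p\nmid d$. So for large $n$, \eqref{lower} and \eqref{upper} force $p\mid d$. Let $\ell\in\Lambda(n,d)$ be the size of the final class. There is $n'\in\Lambda(n,p)$ with $\ell\in\Lambda(n',d/p)$, and $d/p\le n'$. By \eqref{upper} and two uses of \eqref{subst},
\[
r(n)\le\nu(p)+\nu(d/p)+r(\ell)\le\nu(p)+r(n')\le\nu(p)+\max_{m\in\Lambda(n,p)}r(m)\le r(n).
\]
This proves the recurrence.

\medskip
\textit{Case 2.} Suppose $E$ has type III and $r(n)$ is unbounded. Apply Lemma \ref{reduce} with $\delta=1/100$, and write $E$ in the form \eqref{solve}, where $\beta\ne0$ and $\sum\mu_l=1$. After discarding the first terms of the tower, we may assume that $d_1>A^{A+1}|\beta|$ and that $L$ is still as large as we please.

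For each $j<L$ choose $w_j\in[N/8,N/8+d_L]$ with $\chi(w_j)=\alpha_j$. Some $kA$ of these are congruent modulo $A^A$. Let $S_0$ be the set of the corresponding points $u+hw_j$, and define
\[
S_{i+1}=\Bigl\{\beta+\sum_{l<k}\mu_lx_l:x_1,\ldots,x_{k-1}\in S_i\Bigr\}\qquad(0\le i<A).
\]
Fix $x_0\in S_0$ and put $m=h\lcm(d_1,A^A)$. By induction, $S_i\subseteq x_0+i\beta+(m/A^i)\z$. Since $h\mid A$, each $x\in S_A$ has the form $u+hw$ with $w$ an integer. Moreover $d_1\nmid w$. Otherwise $d_1$ would divide $x-x_0$, and the congruence $A^A(x-x_0)\equiv A^{A+1}\beta\pmod m$ would give $d_1\mid A^{A+1}\beta$.

The sets $S_i$ have $O(1)$ points, all within $O(d_L)$ of $x_0$. Translating $S_0$ by a multiple of $hd_L$ translates every $S_i$ by the same amount and preserves the facts above. As in Lemma \ref{coprime}, some such translation of size $O(N/L)$ ensures that no point of $S_0\cup S_A$ corresponds to an exceptional $w$. It keeps these values of $w$ in $[\delta N,N/4]$, and keeps every $S_i$ in $X$.

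Now $S_0$ carries $kA$ of the colors $\alpha_j$, while by (T2) $S_A$ carries none. But at most $k-2$ colors of $S_i$ can be absent from $S_{i+1}$, since $k-1$ points with different absent colors would give a rainbow solution. As $kA>(k-2)A$, this is a contradiction.

\medskip
\textit{Case 3.} Suppose $E$ has type IV. Let $a$ be the least common multiple of those $a_i$ for which $\gcd(s,a_i)\mid b$, with $a=1$ if there are none. Then $\gcd(s,a)\mid b$, so $s\eta_0\equiv b\pmod a$ for some $\eta_0$. Put $\eta=\eta_0+1$. If $a_i\mid b-s\eta$, then $a_i\mid a$, and it follows that $a_i$ divides both $s$ and $b$. Let
\[
S=\Bigl\{x\in[n]:x\ge\Bigl(1-\frac1{2kA}\Bigr)n,\ x\equiv\eta\ (\mathrm{mod}\ A)\Bigr\}.
\]

Suppose an integer solution has $x_l\in S$ for all $l\ne i$. Reducing $E$ modulo $a_i$ gives $a_i\mid b-s\eta$, so $a_i$ divides $s$ and $b$. Since $E$ has type IV, the integer $\lambda=1-s/a_i$ is neither $0$ nor $1$. Also $|x_i-\lambda n|\le n/2+|b|$. Hence $x_i\notin[n]$ when $n$ is large.

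Every solution in $[n]$ therefore has at least two coordinates outside $S$. Give the points of $S$ different colors, and give all other points one further color. This coloring is rainbow-free, so $n\ge r(n)>|S|=\Omega(n)$. \qed

\end{document}
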